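\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\coker}{coker}

\title{The range of KMS bundles on graph $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which structures of KMS weights occur for the gauge action on the $C^*$-algebra of a strongly connected graph, with no restriction on its exits. Every proper simplex bundle over a half-line $[h,\infty[$, $h>0$, occurs. The boundary KMS weights, the recurrence type and the isomorphism class of the algebra can be prescribed at the same time, subject only to conditions which are necessary. We prove the corresponding theorem for simple AF algebras, and deduce a complete list of the KMS bundles of generalized gauge actions on simple graph $C^*$-algebras.
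\end{abstract}

\maketitle

\section{Introduction}

The KMS states of a flow on a simple unital $C^*$-algebra can depend on the inverse temperature in a practically arbitrary way. This discovery of Bratteli, Elliott and Kishimoto, \cite{BEK1}, \cite{BEK2}, is best expressed in terms of bundles. As in \cite{ET}, a \emph{proper simplex bundle} $(S,\pi)$ is a second countable locally compact Hausdorff space $S$ with a proper continuous map $\pi:S\to\R$, such that each fibre $S_\beta=\pi^{-1}(\beta)$ is a possibly empty metrizable Choquet simplex and the continuous fibrewise affine functions separate points. An isomorphism is a homeomorphism over $\R$ which is affine on the fibres. For a flow on a unital separable $C^*$-algebra, the pairs $(\beta,\omega)$ with $\omega$ a $\beta$-KMS state form such a bundle, the \emph{KMS bundle}. Every proper simplex bundle arises in this way, and the algebra can be taken to be simple AF, \cite{ET}, or a Kirchberg algebra, \cite{EST}, \cite{Ne}, according to whether $S_0$ is non-empty or empty. The flows in those papers are produced by classification theory. Here we ask which bundles occur for the gauge action on a graph $C^*$-algebra, where the flow is dictated by the graph.

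Let $G$ be a strongly connected graph with infinitely many vertices and adjacency matrix $A$, and fix a vertex $o$. The rays of KMS weights for the gauge action on $C^*(G)$ correspond to the KMS states on the corner $P_oC^*(G)P_o$, whose KMS bundle we call the KMS bundle of $(G,o)$. It is empty unless the Gurevich entropy $h(G)=\limsup_k k^{-1}\log A^k_{oo}$ is finite. The graph is \emph{transient} if $\sum_k A^k_{oo}e^{-kh(G)}<\infty$, and \emph{recurrent} otherwise. For $\beta>h(G)$, and for $\beta=h(G)$ in the transient case, each infinite emitter gives an extremal \emph{boundary} $\beta$-KMS state. The other extremal KMS states are \emph{harmonic}.

Thomsen proved in \cite{Th1} that when $G$ has at most countably many exits, each exit contributes one harmonic state for $\beta$ in an interval, and that these intervals are almost arbitrary. In \cite{Th2} he allowed uncountably many exits and constructed graphs for which the simplices at different temperatures are pairwise non-isomorphic. That method, developed further for Bratteli diagrams in \cite{Th3}, produces countable direct sums of fixed simplex cones, each present on an interval of inverse temperatures. Our first theorem describes all the possibilities.

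An \emph{extremal section} over $J\subseteq\R$ is a continuous map $s:J\to S$ such that each $s(\beta)$ is an extreme point of $S_\beta$. Sections are \emph{disjoint} when their ranges are.

\begin{thm}\label{main}
Let the following data be given.
\begin{itemize}
\item A number $h\in\,]0,\infty[$ and a proper simplex bundle $(S,\pi)$ with $\pi(S)=[h,\infty[$.
\item An interval $J$, which is either $[h,\infty[$ or $]h,\infty[$. In the second case $S_h$ must be a single point.
\item A countable, possibly finite or empty, family $(s_u)_{u\in I}$ of mutually disjoint extremal sections over $J$.
\item A unital Kirchberg algebra $B$ in the UCT class with $K_1(B)$ free abelian.
\end{itemize}
Then there are a strongly connected graph $G$ with infinitely many vertices and a vertex $o$ such that
\begin{enumerate}
\item[a)] $h(G)=h$, and $G$ is transient if $h\in J$ and recurrent if $h\notin J$;
\item[b)] the set of infinite emitters of $G$ is $I$;
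\item[c)] $P_oC^*(G)P_o\simeq B$;
\item[d)] there is an isomorphism from $(S,\pi)$ onto the KMS bundle of $(G,o)$ which takes $s_u(\beta)$ to the boundary $\beta$-KMS state of $u$, for all $u\in I$ and $\beta\in J$.
\end{enumerate}
Conversely, for every strongly connected graph $G$ with infinitely many vertices and finite Gurevich entropy, and every vertex $o$, there are data as above for which a)--d) hold.
\end{thm}

In particular, every proper simplex bundle with $\pi(S)=[h,\infty[$ comes from a row-finite graph. This graph can even be chosen with bounded out-degree; see Remark \ref{degree}. For graphs without loops, a case whose further study was left aside in \cite{Th1}, the answer is equally complete. We write $\mathcal T(B)$ for the simplex of tracial states.

\begin{thm}\label{AF}
Let $B$ be a unital simple infinite-dimensional AF algebra and $(S,\pi)$ a proper simplex bundle. The following are equivalent.
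\begin{enumerate}
\item[a)] There are a cofinal graph $G$ without loops and a vertex $o$ such that $P_oC^*(G)P_o\simeq B$ and the KMS bundle of $(G,o)$ is isomorphic to $(S,\pi)$.
\item[b)] $\pi(S)=\R$, and $S_0$ is affinely homeomorphic to $\mathcal T(B)$.
\end{enumerate}
\end{thm}

The flow in a) leaves invariant an increasing sequence of finite-dimensional subalgebras with dense union. So when $\pi(S)=\R$, the periodic flow in the main theorem of \cite{ET} can be chosen to be an AF flow, and hence approximately inner. The condition $\pi(S)=\R$ is necessary for this by \cite{PS}.

\begin{cor}\label{list}
The KMS bundles of generalized gauge actions on corners $P_oC^*(G)P_o$ of simple graph $C^*$-algebras are, up to isomorphism, exactly the following: the empty bundle, a single point over a non-zero real number, and all proper simplex bundles for which $\pi(S)$ is $\R$, $[h,\infty[$ or $]-\infty,-h]$ for some $h>0$.
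\end{cor}

The next corollary makes the comparison with \cite{Th1} concrete.

\begin{cor}\label{count}
Let $h\in\,]0,\infty[$.
\begin{enumerate}
\item[a)] Let $J$ be $[h,\infty[$ or $]h,\infty[$, let $N\in\{1,2,\dots,\infty\}$, and let $(E_k)$ be a countable family of $F_\sigma$-subsets of $J$. There is a strongly connected graph of entropy $h$ with $N$ infinite emitters, transient if $h\in J$ and recurrent otherwise, such that for $\beta\in J$ the extremal rays of harmonic $\beta$-KMS weights are indexed by $\{k:\beta\in E_k\}$.
\item[b)] A function $n:[h,\infty[\,\to\{1,2,\dots,\infty\}$ counts the extremal rays of $\beta$-KMS weights for the gauge action of some infinite strongly connected graph of entropy $h$ if and only if $\{\beta:n(\beta)\geq k\}$ is an $F_\sigma$-set for every $k$.
\end{enumerate}
\end{cor}

When the $E_k$ are intervals, a) gives the KMS structures of Theorems 1.1 and 1.2 in \cite{Th1}; we make no assertion about the exits of our graphs. By b), uniqueness of the KMS state can fail precisely on a Cantor set, which is impossible with countably many exits.

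The proofs rest on a parametrized version of the theorem of Lazar and Lindenstrauss, \cite{LL}. It presents a proper simplex bundle as a projective limit of finite-dimensional simplices, with connecting matrices that depend continuously on $\beta$. Bernstein polynomials then convert these matrices into path counts. The use of long return paths to fix the entropy and the recurrence type is adapted from \cite{Ru}, \cite{Th1} and \cite{Th2}. That the algebras in Theorem \ref{main} are stably isomorphic to graph algebras is due to Szyma\'nski, \cite{Sz}; the point here is that the algebra and the KMS structure are independent. Classification of Kirchberg algebras is used only for part c).

\section{KMS bundles and almost harmonic vectors}

\subsection{Graphs with lengths}
Graphs are countable and directed, and we use the conventions of \cite{Th1}. Let $\Gamma$ be a graph with vertex set $\Gamma^0$ in which each edge has a \emph{length} $\ell(e)\in\{1,2,\dots\}$. We extend $\ell$ additively to paths. It defines the flow $\alpha^\ell_t(S_e)=e^{it\ell(e)}S_e$ on $C^*(\Gamma)$, and the matrices
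$$
A(\beta)_{vw}=\sum_{s(e)=v,\ r(e)=w}e^{-\beta\ell(e)},\qquad R(\beta)=\sum_{k=0}^\infty A(\beta)^k .
$$
A vector $\psi\in[0,\infty[^{\Gamma^0}$ is \emph{almost $A(\beta)$-harmonic} when $A(\beta)\psi\leq\psi$, with equality at each vertex which is neither a sink nor an infinite emitter.

Assume that $C^*(\Gamma)$ is simple and that every vertex can be reached from $o$. Let
$$
\Sigma(\Gamma)=\{(\beta,\psi):\ \psi\text{ is almost $A(\beta)$-harmonic},\ \psi_o=1\}\subseteq\R\times[0,\infty[^{\Gamma^0},
$$
with the product topology. By Remark 2.3 and Corollaries 2.5 and 3.9 in \cite{Th1}, the formula
$$
\omega(S_\mu S_\nu^*)=\delta_{\mu,\nu}\,e^{-\beta\ell(\mu)}\psi_{r(\mu)},\qquad s(\mu)=s(\nu)=o,
$$
gives a fibrewise affine bijection from $\Sigma(\Gamma)$ onto the KMS bundle of $\alpha^\ell$ on $P_oC^*(\Gamma)P_o$. The formula also shows that it is a homeomorphism. If $\Gamma$ is strongly connected and $R(\beta)_{oo}<\infty$, the boundary $\beta$-KMS state of an infinite emitter $u$ corresponds to the vector
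\begin{equation}\label{bdry}
v\mapsto R(\beta)_{vu}/R(\beta)_{ou};
\end{equation}
see Section 3.1 of \cite{Th1}.

Let $G$ be the \emph{subdivision} of $\Gamma$, in which each edge $e$ is replaced by a path $\bar e$ of $\ell(e)$ edges through new vertices. It has the same infinite emitters as $\Gamma$, and it is cofinal, strongly connected or without loops when $\Gamma$ is. Paths in $G$ between vertices of $\Gamma$ correspond to paths in $\Gamma$ of the same length.

\begin{lemma}\label{subdiv}
There is an isomorphism $P_oC^*(\Gamma)P_o\to P_oC^*(G)P_o$ which carries $\alpha^\ell$ to the gauge action, and the boundary states of $\Gamma$ to the corresponding ones of $G$.
\end{lemma}

\begin{proof}
The assignment $P_v\mapsto P_v$, $S_e\mapsto S_{\bar e}$ respects the Cuntz--Krieger relations. It defines an equivariant homomorphism, which is injective by simplicity. Let $\mu,\nu$ be paths in $G$ starting at $o$ with a common range. Then $S_\mu S_\nu^*=S_{\mu\lambda}S_{\nu\lambda}^*$, where $\lambda$ is the unique shortest continuation to a vertex of $\Gamma$. Hence the corner is mapped onto the corner. The last assertion follows from \eqref{bdry}.
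\end{proof}

It therefore suffices to construct graphs with lengths. Let $\mathcal P$ be the set of non-zero polynomials with non-negative integer coefficients and no constant term. To \emph{add $M=\sum_jm_jt^j\in\mathcal P$ from $v$ to $w$} means to add $m_j$ edges of length $j$ from $v$ to $w$, for each $j$. This increases $A(\beta)_{vw}$ by $M(e^{-\beta})$.

\subsection{$K$-theory}\label{Kth}
If $\Gamma$ is strongly connected and has infinitely many vertices, then $C^*(\Gamma)$ is a Kirchberg algebra in the UCT class, \cite{DT2}. So is the full corner $P_oC^*(\Gamma)P_o$, and it has the same $K$-groups. Let $I$ be the set of infinite emitters, write $\Z^{(X)}$ for the free abelian group on $X$, and set
$$
\partial:\Z^{(\Gamma^0\setminus I)}\to\Z^{(\Gamma^0)},\qquad \partial v=v-\sum_{s(e)=v}r(e).
$$
Then $K_1(C^*(\Gamma))\simeq\ker\partial$ and $K_0(C^*(\Gamma))\simeq\coker\partial$, with $[P_v]$ corresponding to the class of $v$; see \cite{DT1}, \cite{To}. By the Kirchberg--Phillips theorem, \cite{Ph}, a unital Kirchberg algebra in the UCT class is determined by $(K_0,[1],K_1)$.

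\subsection{The necessary conditions}
We can now prove the converse part of Theorem \ref{main}. Since $G$ is not a single loop, it has two distinct simple loops at some vertex, and so $h=h(G)>0$. By Proposition 4.19 in \cite{Th1} there are $\beta$-KMS states exactly when $\beta\geq h$. By Theorem 4.14 there, the $h$-KMS state is unique when $G$ is recurrent.

Let $J=\{\beta:R(\beta)_{oo}<\infty\}$. For $\beta\in J$ the boundary states are extremal and distinct, by Corollary 3.5 and Proposition 4.16 in \cite{Th1}. They are continuous on $J$, because the entries of $R(\beta)$ are convergent power series in $e^{-\beta}$ with non-negative coefficients. Finally, $K_1(C^*(G))$ is a subgroup of a free abelian group.

\section{Simplex bundles as projective limits}

\subsection{Systems of stochastic matrices}
For a finite set $V$, let $\Delta(V)$ be the simplex of probability vectors on $V$, with vertices $e_v$ and the $\ell^1$-norm. A matrix is \emph{stochastic} when its columns are probability vectors. We identify it with an affine map between simplices, and this map is a contraction. The norm of a matrix is the largest $\ell^1$-norm of a column.

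A \emph{system} over an interval $J$ is a sequence of stochastic matrices $T_n(\beta):\Delta(V_{n+1})\to\Delta(V_n)$, $n\geq0$, which depend continuously on $\beta\in J$. A \emph{thread} at $\beta$ is a sequence $p=(p_n)$ with $T_n(\beta)p_{n+1}=p_n$. The pairs $(\beta,p)$ form a closed subset $\varprojlim T$ of $J\times\prod_n\Delta(V_n)$. Telescoping the system does not change this bundle.

The next lemma is a parametrized form of a known intertwining argument; compare \cite[Lemma 9]{CR} and \cite{Th3}.

\begin{lemma}\label{perturb}
Let $T$ be a system over $J$.
\begin{enumerate}
\item[a)] If $a_n\in\Delta(V_n)$ and $\sum_n\|T_n(\beta)a_{n+1}-a_n\|<\infty$, there is a unique thread $p$ at $\beta$ with $\|p_n-a_n\|\to0$.
\item[b)] Let $T'$ be a system on the same sets such that $\sum_n\sup_{\beta\in K}\|T_n(\beta)-T'_n(\beta)\|<\infty$ for every compact $K\subseteq J$. Then there is an isomorphism $\varprojlim T'\to\varprojlim T$, $p'\mapsto p$, with $\|p_n-p'_n\|\to0$.
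\end{enumerate}
\end{lemma}

\begin{proof}
a) Set $p_n=\lim_mT_n\cdots T_{m-1}a_m$. Consecutive terms differ by at most $\|T_ma_{m+1}-a_m\|$. So the limit exists, and $\|p_n-a_n\|$ is bounded by a tail of the series. The distance between the $n$th terms of two threads is non-decreasing in $n$, which gives uniqueness.

b) Apply a) with $a=p'$. The limit is affine in $p'$ and converges uniformly over compact subsets of $J$. The same construction with the roles reversed gives the inverse.
\end{proof}

\subsection{Finite-dimensional approximation}
Fix a proper simplex bundle $(S,\pi)$, an interval $J\subseteq\pi(S)$, and a countable family $(s_u)_{u\in I}$ of disjoint extremal sections over $J$. By the Lindel\"of property, countably many continuous fibrewise affine functions $f_1,f_2,\dots$ separate the points of $S$. Since $\pi$ is proper, we can divide $f_k$ by a positive continuous function of $\pi$ to arrange that $|f_k|\leq2^{-k}$. Hence we may regard $S$ as a closed subset of $\R\times C$, where
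$$
C=\{\xi\in\ell^2:\ |\xi_k|\leq2^{-k},\ k\geq1\},
$$
and $S_\beta$ as a compact convex subset of $C$. Since $C$ is compact, the fibres are \emph{upper semicontinuous}: every neighbourhood of $S_\beta$ contains $S_{\beta'}$ for all $\beta'$ near $\beta$.

Let $K\subseteq J$ be compact, $D\subseteq I$ finite and $0<\epsilon<1$. An \emph{$(\epsilon,D)$-chart over $K$} consists of a finite set $V\supseteq D$ and continuous maps $x_v:K\to C$ and $\phi_v:K\times C\to\R$, $v\in V$. The $\phi_v$ must be affine in the second variable, with sum $1$. We write
$$
\Phi(\beta)\xi=(\phi_v(\beta,\xi))_{v\in V},\qquad X(\beta)p=\sum_vp_vx_v(\beta),
$$
and require that, for $\beta\in K$ and $\xi\in S_\beta$,
\begin{enumerate}
\item[(C1)] $\phi_v(\beta,\xi)>0$ for all $v\in V$;
\item[(C2)] $\|X(\beta)\Phi(\beta)\xi-\xi\|<\epsilon$;
\item[(C3)] $x_u(\beta)=s_u(\beta)$ and $\phi_u(\beta,s_u(\beta))>1-\epsilon$ for all $u\in D$.
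\end{enumerate}
Note that $X(\beta):\ell^1(V)\to\ell^2$ is a contraction.

\begin{lemma}\label{onefibre}
For each $b\in J$ there is an $(\epsilon,D)$-chart over $\{b\}$ with all $x_v$ in $S_b$.
\end{lemma}

\begin{proof}
By the corollary to Theorem 5.2 in \cite{LL}, $S_b$ is a projective limit of simplices $\Delta(Y_m)$ with surjective affine connecting maps. Let $\Phi_m:S_b\to\Delta(Y_m)$ be the projection. Choose $x_y^m\in S_b$ with $\Phi_mx^m_y=e_y$, and set $X_mp=\sum_yp_yx_y^m$. Then $X_m\Phi_m\xi$ and $\xi$ lie in the same fibre of $\Phi_m$. By compactness the diameters of these fibres tend to zero uniformly, so $X_m\Phi_m\to\mathrm{id}$ uniformly.

For $u\in D$, the barycentres of the probability measures
$$
\mu_{m,u}=\sum_y(\Phi_ms_u(b))_y\,\delta_{x^m_y}
$$
converge to the extreme point $s_u(b)$. The measures therefore converge weakly to the Dirac measure at this point. Choose disjoint open balls $O_u$ around the points $s_u(b)$, of radius less than $\epsilon/2$. Take $m$ so large that $\|X_m\Phi_m-\mathrm{id}\|<\epsilon/2$ and $\mu_{m,u}(O_u)>1-\epsilon$ for all $u\in D$. Merge the indices $y$ with $x^m_y\in O_u$ into a single index $u$, by adding the corresponding coordinates of $\Phi_m$ and setting $x_u=s_u(b)$.

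We now have non-negative continuous affine functions $\phi_v$ on $S_b$, with sum $1$, which satisfy (C2) and (C3). Replace $\phi_v$ by $(1-\delta)\phi_v+\delta/\#V$ for a small $\delta>0$ to obtain (C1). Finally, approximate these functions uniformly on $S_b$ by continuous affine functions on $\ell^2$, \cite[Corollary I.1.5]{Al}, and correct one of them so that the sum is $1$. The strict inequalities persist.
\end{proof}

\begin{lemma}\label{chart}
Let $U$ be an open subset of $K\times C$ whose fibres $U_\beta$ are convex and contain $S_\beta$. There is an $(\epsilon,D)$-chart over $K$ with $x_v(\beta)\in U_\beta$ for all $v$ and $\beta$, and with $\#(V\setminus D)$ as large as we like.
\end{lemma}

\begin{proof}
For $b\in K$ take the chart $(V^b,x^b,\phi^b)$ of Lemma \ref{onefibre}, and a point $c^b\in S_b$. Regard the functions $\phi^b_v$, and the points $x^b_v$ with $v\notin D$, as independent of $\beta$. Put $x_u^b=s_u$ for $u\in D$. By upper semicontinuity, $b$ has an open neighbourhood $O_b$ in $K$ on which (C1)--(C3) hold and on which $x_v^b(\beta),c^b\in U_\beta$.

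Choose a finite partition of unity $(\chi_b)$ on $K$ with $\operatorname{supp}\chi_b\subseteq O_b$. Choose continuous functions $\chi'_b:K\to[0,1]$, supported in $O_b$ and equal to $1$ on $\operatorname{supp}\chi_b$. The curve $c=\sum_b\chi_bc^b$ satisfies $c(\beta)\in U_\beta$. Let $V$ consist of $D$ and the pairs $(b,v)$ with $v\in V^b\setminus D$, and set
$$
x_u=s_u,\qquad \phi_u=\sum_b\chi_b\phi^b_u,\qquad x_{(b,v)}=\chi'_bx^b_v+(1-\chi'_b)c,\qquad \phi_{(b,v)}=\chi_b\phi_v^b .
$$
Then $X\Phi=\sum_b\chi_bX^b\Phi^b$, so (C2) and (C3) hold, and all $\phi_v$ are non-negative on $S$ over $K$. Add any number of further indices with $x_v=c$ and $\phi_v=0$. Finally, replace each $\phi_v$ by $(1-\delta)\phi_v+\delta/\#V$. For small $\delta>0$, (C2) and (C3) persist by compactness.
\end{proof}

From now on $J_0\subseteq J_1\subseteq\cdots$ are compact intervals in $J$ such that every compact subset of $J$ lies in one of them.

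\begin{prop}\label{limit}
There is a system $Q_n(\beta):\Delta(V_{n+1})\to\Delta(V_n)$ over $J$ with the following properties.
\begin{enumerate}
\item[i)] $V_0=\{o\}$, where $o\notin I$. The sets $I_n=V_n\cap I$ increase to $I$. The sets $V_n\setminus I$ are mutually disjoint, and $\#(V_n\setminus I)\geq n+1$.
\item[ii)] $Q_n(\beta)e_u=e_u$ for $u\in I_n$, and all other columns of $Q_n(\beta)$ are strictly positive.
\item[iii)] There is an isomorphism $\pi^{-1}(J)\simeq\varprojlim Q$ under which $s_u(\beta)$ corresponds to a thread with $\lim_np_n(u)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose finite sets $I_n$, $n\geq 1$, increasing to $I$. We choose $(\epsilon_n,I_n)$-charts $(V_n,X_n,\Phi_n)$ over $J_n$ recursively by Lemma \ref{chart}, observing i). We start with $\epsilon_1=1/2$ and $U=J_1\times C$.

Given the $n$th chart, take $\epsilon_{n+1}\leq\epsilon_n/2$ so small that
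\begin{equation}\label{modulus}
\|\Phi_n(\beta)\xi-\Phi_n(\beta)\xi'\|\leq2^{-n}\quad\text{for }\beta\in J_n\text{ and }\xi,\xi'\in C\text{ with }\|\xi-\xi'\|\leq2\epsilon_{n+1}.
\end{equation}
For the next chart let $U$ consist of the points $(\beta,\xi)\in J_{n+1}\times C$ such that
\begin{enumerate}
\item[(U1)] the distance from $\xi$ to the convex hull of $\bigcup_{|\beta'-\beta|<1/n}S_{\beta'}$ is less than $1/n$, and
\item[(U2)] if $\beta\in J_n$, then $\Phi_n(\beta)\xi$ is strictly positive and $\|X_n(\beta)\Phi_n(\beta)\xi-\xi\|<\epsilon_n$.
\end{enumerate}
This set is open, and its fibres are convex and contain those of $S$. By convexity, (U1) and (U2) then hold for every $\xi\in X_{n+1}(\beta)\Delta(V_{n+1})$.

For $\beta\in J_n$ set $Q'_n(\beta)=\Phi_n(\beta)X_{n+1}(\beta)$, which is a strictly positive stochastic matrix. Extend it to $J$ by composing with the nearest point retraction $J\to J_n$. Let $Q_0'$ be the unique map to $\Delta(V_0)$.

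Let $p$ be a thread of $Q'$ at $\beta$, and let $n$ be so large that $\beta\in J_n$. We suppress $\beta$ in the notation. By (U2) with $\xi=X_{n+1}p_{n+1}$,
$$
\|X_np_n-X_{n+1}p_{n+1}\|<\epsilon_n .
$$
Hence $\Lambda p=\lim_nX_np_n$ exists, uniformly over compact subsets of $J$. By (U1) and upper semicontinuity it lies in $S_\beta$. Thus $\Lambda:\varprojlim Q'\to\pi^{-1}(J)$ is continuous and fibrewise affine. Since $\|\Lambda p-X_{n+1}p_{n+1}\|\leq2\epsilon_{n+1}$, \eqref{modulus} gives
\begin{equation}\label{recover}
\|\Phi_n\Lambda p-p_n\|\leq2^{-n}.
\end{equation}
So $\Lambda$ is injective by Lemma \ref{perturb} a).

For $\xi\in S_\beta$, (C2) and \eqref{modulus} give $\|Q_n'\Phi_{n+1}\xi-\Phi_n\xi\|\leq2^{-n}$ for large $n$. By Lemma \ref{perturb} a) there is a thread $p$ with $\|p_n-\Phi_n\xi\|\to0$, and then $\Lambda p=\lim_nX_n\Phi_n\xi=\xi$. Thus $\Lambda$ is bijective. It is a homeomorphism because both spaces are proper over $J$. By \eqref{recover} and (C3), the thread of $s_u(\beta)$ satisfies $p_n(u)\to1$.

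Finally, (C3) gives $\|Q_n'(\beta)e_u-e_u\|<2\epsilon_n$ for $u\in I_n$. Define $Q_n$ by replacing these columns with $e_u$, and apply Lemma \ref{perturb} b).
\end{proof}

\subsection{A technical lemma on polynomials}
For positive numbers, and entrywise for vectors and matrices, write $a\sim_\epsilon b$ when $e^{-\epsilon}b\leq a\leq e^\epsilon b$. For probability vectors this implies $\|a-b\|\leq e^\epsilon-1$. Dividing each of two positive vectors by the sum of its entries, which we call \emph{normalizing}, at most doubles $\epsilon$.

Let $K\subseteq\R$ be compact, and let $g_y:K\to\,]0,\infty[$, $y\in Y$, be finitely many continuous functions. For $M=(M_y)\in\mathcal P^Y$ let $[M](\beta)\in\Delta(Y)$ be the normalization of $(g_y(\beta)M_y(e^{-\beta}))_{y\in Y}$.

\begin{lemma}\label{poly}
Let $\lambda(\beta):\Delta(V)\to\Delta(Y)$ be strictly positive stochastic matrices depending continuously on $\beta\in K$, and let $\epsilon>0$.
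\begin{enumerate}
\item[a)] For each $p\in\Delta(V)$ there is $M\in\mathcal P^Y$ with $[M](\beta)\sim_{8\epsilon}\lambda(\beta)p$ for all $\beta\in K$.
\item[b)] If $0\in K$, there is a number $N$, independent of $p$, with the following property. If $c_y\geq N$ are integers and the normalization of $(g_y(0)c_y)_y$ is $\sim_\epsilon\lambda(0)p$, then $M$ in a) can be chosen with $M_y(1)=c_y$ for all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=e^{-\beta}$. Consider $\lambda(\beta)_{yv}/g_y(\beta)$ as a function of $x=t/(1+t)$, and extend it to a positive continuous function $f$ on $[0,1]$. The Bernstein polynomials of $f$ converge uniformly to $f$, and they have the form
$$
(1+t)^{-d}\sum_{j=0}^df(j/d)\tbinom djt^j .
$$
So there are polynomials $f_{yv}$ of a common degree $d$, with all $d+1$ coefficients positive, such that $f_y=\sum_vp_vf_{yv}$ satisfies
\begin{equation}\label{bern}
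g_y(\beta)f_y(t)\sim_\epsilon(1+t)^d(\lambda(\beta)p)_y\qquad\text{for all }\beta\in K\text{ and }p\in\Delta(V).
\end{equation}
For a), replace the coefficients of the $f_y$ by rational numbers within a factor $e^{\pm\epsilon}$, and multiply by a common denominator and by $t$.

For b), note that the coefficients of $f_y/f_y(1)$ have a positive lower bound which is independent of $p$. If $N$ is large, we can therefore round the coefficients of $c_yf_y/f_y(1)$ up or down to integers with sum $c_y$, changing each by a factor within $e^{\pm\epsilon}$. Let $M_y$ be $t$ times the result. Using \eqref{bern} at $\beta$ and at $0$ we get
$$
g_y(\beta)M_y(t)\sim_{3\epsilon}t\Big(\frac{1+t}2\Big)^d(\lambda(\beta)p)_y\,\frac{g_y(0)c_y}{(\lambda(0)p)_y}.
$$
The last fraction is $\sim_\epsilon$ a number which does not depend on $y$. Normalizing gives the assertion.
\end{proof}

\section{Constructing strongly connected graphs with prescribed KMS bundle}

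\subsection{The setting and the objective}
Fix the data of Theorem \ref{main}, and let $V_n$, $I_n$ and $Q_n$ be as in Proposition \ref{limit}. Set
$$
W_0=\{o\},\qquad W_{n+1}=V_{n+1}\setminus I_n,\qquad W_{\leq n}=W_0\cup\dots\cup W_n,\qquad W=\bigcup_nW_n .
$$
The sets $W_n$ are disjoint, and $W_n\setminus I=V_n\setminus I$.

We shall construct an increasing sequence of finite graphs with lengths, starting from the graph $\Gamma_0$ which consists of $o$ alone. Write $A_n(\beta)$ and $R_n(\beta)$ for the matrices of $\Gamma_n$. The graphs will satisfy the following conditions.
\begin{enumerate}
\item[(G1)] $\Gamma_n^0$ consists of $W_{\leq n}$ and one auxiliary vertex $z_v$ for each $v\in W_{\leq n-1}\setminus I$. Every vertex can be reached from $o$, and the vertices of $W_n$ emit no edges in $\Gamma_n$.
\item[(G2)] Every edge of $\Gamma_{n+1}$ which is not in $\Gamma_n$ starts in $V_n$ or outside $\Gamma_n^0$.
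\item[(G3)] $A_n(h)$ has spectral radius less than $1$.
\end{enumerate}

For $\beta\geq h$, let $\Sigma_n(\beta)$ be the set of vectors $\psi$ on $\Gamma_n^0$ with $\psi_o=1$ for which $(1-A_n(\beta))\psi$ is non-negative and supported in $V_n$. By (G3), $R_n(\beta)=(1-A_n(\beta))^{-1}$. Hence $\Sigma_n(\beta)$ is identified with $\Delta(V_n)$ by the mutually inverse formulas
\begin{equation}\label{coord}
p_v=R_n(\beta)_{ov}\big((1-A_n(\beta))\psi\big)_v,\qquad \psi_x=\sum_{v\in V_n}p_v\frac{R_n(\beta)_{xv}}{R_n(\beta)_{ov}} .
\end{equation}
By (G2), restriction maps $\Sigma_{n+1}(\beta)$ into $\Sigma_n(\beta)$. In the coordinates \eqref{coord} this map is the stochastic matrix $T_n(\beta)=T(\beta,A_{n+1}(\beta))$, where
\begin{equation}\label{T}
T(\beta,A')_{vw}=\frac{R_n(\beta)_{ov}}{R'_{ow}}\Big(\delta_{v,w}+\big((A'-A_n(\beta))R'\big)_{vw}\Big),\qquad R'=(1-A')^{-1},
\end{equation}
for $v\in V_n$ and $w\in V_{n+1}$. Here all matrices are indexed by $\Gamma^0_{n+1}$, padded with zeros where necessary. The expression \eqref{T} is continuous in $(\beta,A')$ as long as $A'$ has spectral radius less than $1$ and $R'_{ow}>0$ for all $w\in V_{n+1}$.

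The objective is to make $T_n$ close to $Q_n$ on $J_n$, while we control the entropy and the $K$-theory.

\subsection{The relations for $K$-theory}

\begin{lemma}\label{relations}
There is a homomorphism $\partial_0:\Z^{(W\setminus I)}\to\Z^{(W)}$ such that $\partial_0v\in\Z^{(W_{\leq n+1})}$ for $v\in W_n\setminus I$, and
$$
(\coker\partial_0,[o],\ker\partial_0)\simeq(K_0(B),[1],K_1(B)).
$$
\end{lemma}

\begin{proof}
Pick $y_n\in W_n\setminus I$ for each $n$, so that $y_0=o$, and let $Y=\{y_0,y_1,\dots\}$. Choose a surjection $\Z^{(Y)}\to K_0(B)$ which sends $o$ to $[1]$. Let $(r_j)$ be a finite or infinite list consisting of a basis of its kernel together with as many zeros as the rank of $K_1(B)$. Choose $n_1<n_2<\cdots$ such that $r_j$ is in the span of $y_0,\dots,y_{n_j}$, and set $\partial_0y_{n_j}=r_j$.

List the remaining elements of $W\setminus I$ as $v_1,v_2,\dots$, and the elements of $W\setminus Y$ as $w_1,w_2,\dots$, both in order of non-decreasing level. Both lists are infinite. Set $\partial_0v_k=w_k$. The kernel and the cokernel are then as required. If $v_k\in W_n$, then, since $\#W_{n+1}\geq n+2$,
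$$
k\leq\#W_{\leq n}\leq\#W_{\leq n+1}-(n+2)=\#(W_{\leq n+1}\setminus Y).
$$
Hence $w_k\in W_{\leq n+1}$.
\end{proof}

\subsection{The basic construction: adding a level}\label{level}
Suppose that $\Gamma_n$ has been constructed. We obtain $\Gamma_{n+1}$ in three steps. At each point $A'(\beta)$ and $R'(\beta)$ denote the matrices of the graph built so far, and $T$ denotes $T(\beta,A'(\beta))$.

\smallskip
\emph{Step 1: Forward edges.} Add the vertices $W_{n+1}$, and add a polynomial $M_{vw}\in\mathcal P$ from each $v\in V_n$ to each $w\in W_{n+1}$. The new vertices are sinks, so the spectral radius is unchanged, and so are the entries of $R_n(\beta)$. By \eqref{T}, $Te_u=e_u$ for $u\in I_n$. For $w\in W_{n+1}$, the column $Te_w$ is the normalization of
$$
\big(R_n(\beta)_{ov}M_{vw}(e^{-\beta})\big)_{v\in V_n}.
$$
By Lemma \ref{poly} a) and Proposition \ref{limit} ii), we can choose the polynomials such that $\|T-Q_n(\beta)\|<2^{-n}$ on $J_n$.

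\smallskip
\emph{Step 2: Return edges.} Fix $v\in W_n\setminus I$ and a path $\mu$ from $o$ to $v$. We add $m=\lfloor\theta e^{Lh}\rfloor$ edges of length $L$ from $v$ to $o$, where $\theta>0$ and $L$ are chosen below. This adds $\rho(\beta)=me^{-L\beta}$ to the entry $(v,o)$. We have $\rho(\beta)\leq\theta$ for $\beta\geq h$. As $L\to\infty$, $\rho(h)\to\theta$, and $\rho\to0$ uniformly on compact subsets of $]h,\infty[$.

If $h\in J$, take $\theta$ so small that adding any number from $[0,\theta]$ to this entry keeps the spectral radius at $h$ below $1$, changes $T$ by less than $2^{-n}$ on $J_n$, and changes $R'(h)_{oo}$ by less than $2^{-n}$.

If $h\notin J$, take $\theta=\frac23R'(h)_{ov}^{-1}$. Sum the weights of paths according to the number of times they use a new edge. This is a geometric series with ratio $\rho(h)R'(h)_{ov}\leq\frac23$. So the spectral radius at $h$ stays below $1$, and $R'(h)_{oo}$ is multiplied by $(1-\rho(h)R'(h)_{ov})^{-1}$. Take $L$ so large that this factor is at least $2$, and that $T$ changes by less than $2^{-n}$ on the compact set $J_n\subseteq\,]h,\infty[$.

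In both cases we also take $L$ so large that $m\geq1$ and
\begin{equation}\label{entropy}
\frac{\log m}{L+\ell(\mu)}>h-2^{-n}.
\end{equation}

\smallskip
\emph{Step 3: Correcting the $K$-theory.} For $v\in W_n\setminus I$, let $c_v\in\Z^{(W_{\leq n+1})}$ be the sum of the ranges of the edges which $v$ emits after Step 2. Choose non-negative $a_v,b_v\in\Z^{(W_{\leq n+1})}$ with $b_v(o)\geq1$ and
\begin{equation}\label{ab}
v-c_v-a_v+b_v=\partial_0v .
\end{equation}
Add the vertex $z_v$, one edge from $v$ to $z_v$, and two edges from $z_v$ to itself. For each $w$, add $a_v(w)$ edges from $v$ to $w$ and $b_v(w)$ edges from $z_v$ to $w$.

Give all the edges of this step the same length $L'$. Their contribution to $A'(\beta)$ tends to zero as $L'\to\infty$, uniformly for $\beta\geq h$, since $h>0$. Take $L'$ so large that the spectral radius at $h$ stays below $1$, that $T$ changes by less than $2^{-n}$ on $J_n$, and that $R'(h)_{oo}$ changes by less than $2^{-n}$.

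\smallskip
The result is $\Gamma_{n+1}$. Conditions (G1)--(G3) hold, and
\begin{equation}\label{close}
\|T_n(\beta)-Q_n(\beta)\|<3\cdot2^{-n},\qquad\beta\in J_n .
\end{equation}
Moreover,
\begin{equation}\label{green}
R_{n+1}(h)_{oo}\leq R_n(h)_{oo}+2^{1-n}\ \text{ if }h\in J,\qquad R_{n+1}(h)_{oo}\geq2R_n(h)_{oo}\ \text{ if }h\notin J .
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Let $\Gamma=\bigcup_n\Gamma_n$, and let $G$ be its subdivision. Then $R_n(\beta)$ increases entrywise to $R(\beta)$.

A vertex outside $I$ acquires all its outgoing edges in one round of the construction. A vertex in $I_n$ acquires new outgoing edges in round $n$ and in every later round. This proves b). Each $v\in W\setminus I$ leads to $o$ through $z_v$, and each $u\in I$ emits an edge into $W\setminus I$. So $\Gamma$ and $G$ are strongly connected.

\smallskip
\emph{Proof of a).} Let $f_n(\beta)$ and $f(\beta)$ be the sums of $e^{-\beta\ell(\mu)}$ over the simple loops $\mu$ at $o$ in $\Gamma_n$ and in $\Gamma$, respectively. Since $\sum_kf_n(h)^k=R_n(h)_{oo}<\infty$, we have $f_n(h)<1$, and hence $f(h)\leq1$. For $\beta>h$ it follows that $f(\beta)<1$ and $R(\beta)_{oo}<\infty$. Thus $h(G)\leq h$.

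Step 2 provides $m$ loops at $o$ of the same length $L+\ell(\mu)$. Concatenating them shows, by \eqref{entropy}, that $h(G)\geq h-2^{-n}$ for every $n$. So $h(G)=h$. By \eqref{green}, $R(h)_{oo}$ is finite exactly when $h\in J$.

\smallskip
\emph{Proof of c).} For $v\in W\setminus I$ we have
$$
\partial z_v=-z_v-b_v,\qquad \partial v=v-c_v-a_v-z_v ,
$$
and so $\partial(v-z_v)=\partial_0v$ by \eqref{ab}. The elements $v-z_v$ and $z_v$ form a basis of the domain of $\partial$. The elements of $W$ and the elements $\partial z_v$ form a basis of its target. In these bases $\partial=\partial_0\oplus\mathrm{id}$. Now apply Lemma \ref{relations}, Section \ref{Kth} and Lemma \ref{subdiv}.

\smallskip
\emph{Proof of d).} Let $\beta\geq h$. A vector $\psi$ on $\Gamma^0$ with $\psi_o=1$ is almost $A(\beta)$-harmonic if and only if its restriction to $\Gamma_n^0$ lies in $\Sigma_n(\beta)$ for all $n$. Indeed, a vertex in $\Gamma^0_n\setminus V_n$ has all its outgoing edges in $\Gamma_n$, and every vertex outside $I$ is of this kind for large $n$. At $u\in I$, the inequality $(A(\beta)\psi)_u\leq\psi_u$ holds exactly when it holds for all the partial sums $(A_n(\beta)\psi)_u$.

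Thus \eqref{coord} identifies the part of $\Sigma(\Gamma)$ over $J$ with $\varprojlim T$. By \eqref{close}, Lemma \ref{perturb} b) and Proposition \ref{limit}, this is isomorphic to $\pi^{-1}(J)$.

There are no KMS states for $\beta<h$, by a). If $h\notin J$, both bundles have exactly one point over $h$: for $S$ this is assumed, and for $\Sigma(\Gamma)$ it is Theorem 4.14 in \cite{Th1}. By properness, the parts over $[h,h+\eta[$, $\eta>0$, form a neighbourhood basis at this point in either bundle. The isomorphism therefore extends to all of $S$.

Finally, let $\psi$ correspond to $s_u(\beta)$, where $\beta\in J$. Its thread satisfies $p_n(u)\to1$. Fix a vertex $x$ and a path $\nu$ from $o$ to $x$. For large $n$ we have $R_n(\beta)_{xv}\leq e^{\beta\ell(\nu)}R_n(\beta)_{ov}$ for all $v$. So \eqref{coord} gives
$$
0\leq\psi_x-p_n(u)\frac{R_n(\beta)_{xu}}{R_n(\beta)_{ou}}\leq(1-p_n(u))\,e^{\beta\ell(\nu)} .
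$$
In the limit, $\psi_x=R(\beta)_{xu}/R(\beta)_{ou}$. This is the boundary vector \eqref{bdry}, and Lemma \ref{subdiv} completes the proof. \qed

\begin{remark}\label{degree}
Suppose that $I=\emptyset$, and let $d>e^h$ be an integer. Then $G$ can be chosen with all out-degrees at most $d$. (The weak inequality $d\geq e^h$ is necessary.)

To see this, multiply the polynomials of Step 1 by a common high power of $t$, which does not change $T$, and take $L$ and $L'$ large. Since $md^{-L}\to0$, we can arrange that $\sum_{s(e)=v}d^{-\ell(e)}\leq1$ at every vertex. By Kraft's inequality, the edges $e$ emitted by $v$ can then be labelled by a prefix-free set of words in $d$ letters, of lengths $\ell(e)$. Instead of subdividing these edges separately, replace them by the tree of prefixes of their labels. Paths between old vertices and their lengths are unchanged. Lemma \ref{subdiv} holds with the same proof, except that one sums over the finitely many continuations $\lambda$ to a first old vertex.
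\end{remark}

\section{Graphs without loops}

We now prove Theorem \ref{AF}. For a) $\Rightarrow$ b), Theorem 4.8 in \cite{Th1} gives $\pi(S)=\R$. The traces on an AF algebra are determined by their values on $K_0$, so they are invariant under every flow. Hence $S_0\simeq\mathcal T(B)$.

Assume b), and identify $S_0$ with $K=\mathcal T(B)$. Let $(V_k,Q_k)$ be the system of Proposition \ref{limit} for $J=\R$ and $I=\emptyset$. Put $Q_{k,l}=Q_k\cdots Q_{l-1}$, and let $q_k:K\to\Delta(V_k)$ be the projections at $\beta=0$. We must approximate this system by polynomials whose values at $t=1$ form a Bratteli diagram for $B$.

\subsection{Finite-dimensional subalgebras}
Write $B=\overline{\bigcup_mF_m}$, where the $F_m$ are increasing unital finite-dimensional subalgebras. For a unital finite-dimensional subalgebra $E$, let $\hat E$ be the set of its simple summands and $d_y$ their matrix sizes. Then $\mathcal T(E)=\Delta(\hat E)$.

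If $E\subseteq E'$ has multiplicities $c_{yw}$, restriction of traces is the stochastic matrix $r_{E,E'}=(d_yc_{yw}/d_w)$. Let $r_E:K\to\Delta(\hat E)$ be the restriction map. Its coordinates are strictly positive since $B$ is simple. We have $K=\varprojlim\Delta(\hat F_m)$. Since $B$ is simple and infinite-dimensional, the least multiplicity of $F_m\subseteq F_{m'}$ tends to infinity with $m'$.

The first lemma is stated for the system $Q(0)$. It holds for every system over a point, and we shall also use it for the system $(\Delta(\hat F_m))_m$.

\begin{lemma}\label{factor}
\leavevmode
\begin{enumerate}
\item[a)] An open subset of $\Delta(V_k)$ which contains $q_k(K)$ contains $Q_{k,l}(0)\Delta(V_l)$ for all large $l$.
\item[b)] If $\phi:K\to\Delta(Y)$ is continuous and affine and $\eta>0$, then for all large $k$ there is a stochastic matrix $\lambda$ with $\|\lambda q_k\tau-\phi(\tau)\|<\eta$ for all $\tau\in K$.
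\end{enumerate}
\end{lemma}

\begin{proof}
The compact sets in a) decrease to $q_k(K)$. In b) we may assume that $\phi$ is strictly positive. The affine functions which factor through some $q_k$ separate points and include the constants, so they are dense among the continuous affine functions on $K$. Hence there is a real matrix $\lambda$, with column sums $1$, such that $\lambda q_k$ is close to $\phi$ and strictly positive. By a), $\lambda Q_{k,l}(0)$ is stochastic for large $l$.
\end{proof}

\begin{lemma}\label{small}
Let $V$ be a finite set, let $(n_{wv})$ be a matrix of positive integers over $\hat F_m\times V$, and let $\eta>0$. There is an algebra $E$ with $F_m\subseteq E\subseteq F_{m'}$ for some $m'$, such that $\hat E=\hat F_m\sqcup V$, the multiplicity matrix of $F_m\subseteq E$ is $[\,1\mid n\,]$, and
$$
\|r_E\tau-(r_{F_m}\tau,0)\|<\eta\qquad\text{for all }\tau\in K .
$$
\end{lemma}

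\begin{proof}
Let $c$ be the multiplicity matrix of $F_m\subseteq F_{m'}$, and set $c'_{ww'}=c_{ww'}-\sum_vn_{wv}$. For large $m'$ we have $c'\geq(1-\eta/3)c$ entrywise, where we may assume that $\eta<1$. Let $\mathbf 1$ be the matrix of ones over $V\times\hat F_{m'}$. Then
$$
c=[\,1\mid n\,]\begin{bmatrix}c'\\ \mathbf 1\end{bmatrix}.
$$
Unital embeddings of finite-dimensional algebras with the same multiplicities are unitarily equivalent, so this factorization is realized by an intermediate algebra $E$. For $w\in\hat F_m$ we have $(r_E\tau)_w\geq(1-\eta/3)(r_{F_m}\tau)_w$, and the estimate follows.
\end{proof}

\subsection{Proof of Theorem \ref{AF}}
We construct recursively
\begin{itemize}
\item algebras $\mathbb C1=E_0\subseteq E_1\subseteq\cdots$, each contained in some $F_m$, with $F_n\subseteq E_{n+1}$;
\item integers $0=k_0<k_1<\cdots$ and inclusions $\iota:V_{k_n}\subseteq\hat E_n$;
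\item stochastic matrices $\kappa_n:\Delta(\hat E_n)\to\Delta(V_{k_n})$ with $\kappa_n\iota=\mathrm{id}$ and
\begin{equation}\label{kappa}
\|\kappa_nr_{E_n}\tau-q_{k_n}\tau\|<2^{-n},\qquad\tau\in K;
\end{equation}
\item matrices $M^{(n)}$ over $\hat E_n\times\hat E_{n+1}$ with entries in $\mathcal P$, such that $M^{(n)}(1)$ is the multiplicity matrix of $E_n\subseteq E_{n+1}$.
\end{itemize}
For $n=0$ take $\hat E_0=V_0=\{o\}$ and $\kappa_0=1$. Suppose that $E_n$ and $\kappa_n$ have been found. Let $g_y(\beta)$, $y\in\hat E_n$, be the entries of the row $M^{(0)}(e^{-\beta})\cdots M^{(n-1)}(e^{-\beta})$, so that $g_y(0)=d_y$. Set
$$
\epsilon=2^{-n},\qquad c=\min_{\tau,y}\,(r_{E_n}\tau)_y>0,\qquad \eta=c\epsilon/10 .
$$

By Lemma \ref{factor} there are $k=k_{n+1}>k_n$ and a stochastic matrix $\lambda:\Delta(V_k)\to\Delta(\hat E_n)$ such that
\begin{enumerate}
\item[1)] $\|\lambda q_k\tau-r_{E_n}\tau\|<\eta$ for all $\tau\in K$;
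\item[2)] each column of $\lambda$ has distance less than $\eta$ from $r_{E_n}(K)$;
\item[3)] $\|\kappa_n\lambda-Q_{k_n,k}(0)\|<2\epsilon$.
\end{enumerate}
Indeed, part b) of the lemma gives 1). By 1) and \eqref{kappa}, the strict inequalities in 2) and 3) hold on the vectors from $q_k(K)$. By part a), they hold on the whole simplex after $\lambda$ is replaced by $\lambda Q_{k,l}(0)$ and $k$ by $l$, for a large $l$. By 2), all entries of $\lambda$ are at least $9c/10$.

Define
$$
\chi(\beta)=\frac{2\epsilon}{\max\{2\epsilon,\|\kappa_n\lambda-Q_{k_n,k}(\beta)\|\}},\qquad \lambda_n(\beta)=\chi(\beta)\lambda+(1-\chi(\beta))\,\iota\,Q_{k_n,k}(\beta).
$$
Then $\lambda_n(\beta)$ is stochastic and strictly positive, $\lambda_n(0)=\lambda$, and
\begin{equation}\label{one}
\|\kappa_n\lambda_n(\beta)-Q_{k_n,k_{n+1}}(\beta)\|\leq2^{1-n},\qquad\beta\in\R .
\end{equation}
Let $N$ be the number which Lemma \ref{poly} b) provides for $\lambda_n$, $g$, $\epsilon$ and the interval $[-n,n]$.

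Next apply Lemma \ref{factor} in the same way to the system $(\Delta(\hat F_m))_m$. We obtain $m\geq n$, with $E_n\subseteq F_m$ and all multiplicities at least $N$, and a stochastic matrix $\kappa':\Delta(\hat F_m)\to\Delta(V_k)$ such that
$$
\|\kappa'r_{F_m}\tau-q_k\tau\|<\eta\quad(\tau\in K),\qquad \|\lambda\kappa'-r_{E_n,F_m}\|<2\eta .
$$
For $v\in V_k$, use 2) to choose $\tau_v\in K$ with $\|\lambda e_v-r_{E_n}\tau_v\|<\eta$. Choose positive integers $n_{wv}$, $w\in\hat F_m$, such that the normalization of $(d_wn_{wv})_w$ is within $\eta$ of $r_{F_m}\tau_v$. Let $E_{n+1}$ be the algebra of Lemma \ref{small} with $V=V_k$, and set $\kappa_{n+1}=[\,\kappa'\mid1\,]$. Then \eqref{kappa} holds for $n+1$, because $2\eta<2^{-n-1}$. Moreover,
$$
\|r_{E_n,E_{n+1}}-\lambda\kappa_{n+1}\|<2\eta .
$$

The entries of $\lambda\kappa_{n+1}$ are at least $9c/10$, so $r_{E_n,E_{n+1}}\sim_\epsilon\lambda_n(0)\kappa_{n+1}$. The multiplicities $c_{yw}$ of $E_n\subseteq E_{n+1}$ are at least $N$. For each $w\in\hat E_{n+1}$ we can therefore apply Lemma \ref{poly} b) with $p=\kappa_{n+1}e_w$ and $c_y=c_{yw}$. This gives the column $w$ of $M^{(n)}$. Let $T_n(\beta)$ be the stochastic matrix whose column $w$ is the normalization of $(g_y(\beta)M^{(n)}_{yw}(e^{-\beta}))_y$. Then
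\begin{equation}\label{two}
\|T_n(\beta)-\lambda_n(\beta)\kappa_{n+1}\|\leq e^{8\cdot2^{-n}}-1,\qquad|\beta|\leq n .
\end{equation}
This completes the recursion.

Let $\Gamma$ have vertex set $\bigsqcup_n\hat E_n$, with $M^{(n)}_{yw}$ added from $y$ to $w$. Without its lengths, $\Gamma$ is the Bratteli diagram of $(E_n)$. So $P_oC^*(\Gamma)P_o\simeq B$; see \cite[Section 2]{Th3}. It has no loops, and it is cofinal because all multiplicities are positive. The coordinates $p_n=(g_y(\beta)\psi_y)_{y\in\hat E_n}$ identify $\Sigma(\Gamma)$ with $\varprojlim T$.

The systems $(\kappa_n\lambda_n)$ and $(\lambda_n\kappa_{n+1})$ are both telescopings of
$$
\Delta(V_{k_0})\xleftarrow{\ \kappa_0\ }\Delta(\hat E_0)\xleftarrow{\ \lambda_0\ }\Delta(V_{k_1})\xleftarrow{\ \kappa_1\ }\Delta(\hat E_1)\xleftarrow{\ \lambda_1\ }\cdots ,
$$
so they have isomorphic limits. By \eqref{one}, \eqref{two} and Lemma \ref{perturb} b), it follows that $\varprojlim T\simeq\varprojlim Q\simeq S$. By Lemma \ref{subdiv}, the subdivision of $\Gamma$ is the required graph. \qed

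\section{Proofs of the corollaries}

\subsection{Proof of Corollary \ref{list}}
Let $C^*(G)$ be simple. It is shown in \cite[Section 2]{Th2} that the set of inverse temperatures of a generalized gauge action is empty, $\R$, a half-line as in the corollary, or a single non-zero number. The last case occurs only when there are no infinite emitters and the set of non-wandering vertices is finite and non-empty. The KMS state is then unique, by Proposition 4.9 and Theorems 4.14 and 4.17 in \cite{Th1}. So no other bundles occur.

The bundles over half-lines are realized by Theorem \ref{main}, using the gauge action or its time reversal. Those over $\R$ are realized by Theorem \ref{AF}, since every metrizable Choquet simplex is the trace simplex of a unital simple infinite-dimensional AF algebra, \cite{Bl}. Finally, consider the graph with one vertex and two edges. The constant potential $0$ gives the empty bundle, and the constant potential $\beta^{-1}\log2$ gives one point over $\beta$. \qed

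\subsection{Proof of Corollary \ref{count}}
An $F_\sigma$-set $E=\bigcup_jZ_j$, with each $Z_j$ closed, is the set where the upper semicontinuous function $\sum_{j\geq1}2^{-j}1_{Z_j}$ is positive. Given a countable family of upper semicontinuous functions $f_k:[h,\infty[\,\to[0,1]$, $k\in\Lambda$, set
$$
S=\Big\{(\beta,y)\in[h,\infty[\,\times[0,1]^\Lambda:\ \sum_ky_k/f_k(\beta)\leq1\Big\},
$$
where $0/0=0$ and $y/0=\infty$ for $y>0$. The sum is lower semicontinuous, so $S$ is closed. The fibre $S_\beta$ is a simplex. Its extreme points are $0$ and the vectors $f_k(\beta)e_k$ with $f_k(\beta)>0$. Thus $S$ is a proper simplex bundle.

For a), take one function with $\{f_k>0\}=E_k$ for each given set. Take also $N-1$ continuous functions which are positive exactly on $J$. If $h\notin J$, then $S_h=\{0\}$. Apply Theorem \ref{main} to the zero section and the $N-1$ sections defined by the continuous functions.

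For the sufficiency in b), take functions with $\{f_k>0\}=\{n\geq k\}$, $k\geq2$. Then $S_\beta$ has $n(\beta)$ extreme points, and Theorem \ref{main} applies with $J=[h,\infty[$ and $I=\emptyset$.

For the necessity, note that a simplex has at least $k$ extreme points exactly when it contains $k$ affinely independent points. In the $k$-fold fibre product of a proper simplex bundle, the affinely independent $k$-tuples form an open set. This set is $\sigma$-compact, and hence so is its image $\{n\geq k\}$ in $\R$. \qed

\end{document}
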